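\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof of Claim}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\SSP}{\mathsf{SSP}}
\newcommand{\Fk}{(\mathsf{F}_\kappa)}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
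\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOper.ator{\dummy}{dummy}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Local grounds and generic absoluteness]
{Local grounds, $\MM^{++}$, and generic absoluteness beyond the Chang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, given an extendible cardinal, any two generic extensions by smaller forcings which satisfy $\MM^{++}$ differ only by $<\omega_2$-directed closed forcing. More precisely, they embed elementarily into two inner models of a single generic extension $W$, and each rank initial segment of $W$ is obtained from either inner model by a forcing of this kind. It follows that a $\Delta_2$-statement is generically absolute between models of $\MM^{++}$ exactly when $<\omega_2$-directed closed forcing cannot change it over such models. This extends Viale's generic absoluteness theorem from the theory of the Chang model $L([\Ord]^{\leq\aleph_1})$ to all the $\Delta_2$-statements for which such a theorem can hold. It also applies to the Chang model enlarged by the collection of all universally Baire sets and by the club filters. We use $\MM^{++}$ in place of $\MM^{+++}$, and for real parameters the forcing need not preserve stationary sets.
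\end{abstract}

\maketitle

The aim of this paper is to determine how much of set theory is made generically absolute by strong forcing axioms. Viale~\cite{VIA16} proved that $\MM^{+++}$ and large cardinals do this for the theory of the Chang model $L([\Ord]^{\leq\aleph_1})$. There is an evident limit to any extension of his theorem: $<\omega_2$-directed closed forcing preserves $\MM^{++}$, so whatever such forcing can change is not absolute between models of $\MM^{++}$. We show that for $\Delta_2$-statements, at any level of the cumulative hierarchy, there is no other limit. The paper has seven sections:
\begin{itemize}
\item Section~\ref{sec:intro} states the results and relates them to earlier work.
\item Section~\ref{sec:back} collects background material.
\item Section~\ref{sec:mark} gives a criterion for a generic extension to be, level by level, a directed closed extension of a generic ultrapower. It is an abstract form of a recent argument of Poveda~\cite{POV}.
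\item Section~\ref{sec:conf} uses $\MM^{++}$ to build generic filters for the stationary towers of two different models which produce the same small sets.
\item Section~\ref{sec:joint} introduces a forcing which adds such a pair of filters, and shows that it meets the criterion of Section~\ref{sec:mark} from both sides.
\item Section~\ref{sec:abs} derives the generic absoluteness results.
\item Section~\ref{sec:com} has comments on the hypotheses and some questions.
\end{itemize}
We assume familiarity with forcing, large cardinals~\cite{JEC03,KAN}, and the basic properties of stationary towers~\cite{LAR04}.

\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Woodin, large cardinals make the theory of $L([\Ord]^{\aleph_0})$ invariant under set forcing~\cite[Section 3.1]{LAR04}. One cardinal higher this is false, as the continuum hypothesis shows, and one has to restrict attention to models of some additional axiom. Write $\SSP$ for the class of posets which preserve stationary subsets of $\omega_1$. The following is the main result of~\cite{VIA16}. In it $\MM^{+++}$ is a strengthening of $\MM^{++}$ introduced for the purpose.

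\begin{Theorem*}[Viale]
Assume $\MM^{+++}$ and that there is a proper class of $\Sigma_2$-reflecting cardinals $\delta$ which are limits of $<\delta$-supercompact cardinals. If $P\in\SSP$ forces $\MM^{+++}$, then $P$ does not change the theory of $L([\Ord]^{\leq\aleph_1})$ with parameters in $P(\omega_1)^V$.
\end{Theorem*}

Later work has gone in several directions.
\begin{itemize}
\item Asper\'o and Viale~\cite{ASPVIA} obtained versions of this theorem for other classes of forcings. Audrito and Viale~\cite{AUDVIA}, and Fuchino, Gappo and Parente~\cite{FGP}, obtained absoluteness results for structures such as $H_{\omega_2}$ from resurrection and recurrence axioms.
\item Asper\'o and Schindler~\cite{ASPSCH} proved that $\MM^{++}$ implies Woodin's axiom $(*)$. Hence the theory of $L(P(\omega_1))$ is the same in all generic extensions satisfying $\MM^{++}$.
\item M\"uller and Sargsyan~\cite{MULSAR} studied the problem of enlarging $L([\Ord]^{\aleph_0})$ by the collection $\Gamma^\infty$ of universally Baire sets and by the club filters. Poveda~\cite{POV} proved Woodin's Tower Sealing from a supercompact cardinal and a proper class of Woodin cardinals. Building on this, Koschat~\cite{KOS} proved from large cardinals that the theory of the enlarged model is generically absolute.
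\end{itemize}

Our first theorem is not tied to a particular inner model. A formula is $\Delta_2$ if $\ZFC$ proves it equivalent both to a $\Sigma_2$-formula and to a $\Pi_2$-formula. Examples are all statements of $n$-th order arithmetic and all statements about $H_{\omega_3}$ or $V_{\omega_2+\omega}$.

\begin{Theorem}\label{thm:A}
Assume $\MM^{++}$. Let $\delta$ be extendible, let $P\in V_\delta$ be any poset which forces $\MM^{++}$, and let $H$ be $V$-generic for $P$. Assume that either $A\in H_{\omega_1}^V$, or $A\in H_{\omega_2}^V$ and $P\in\SSP$. Let $\phi(x)$ be a $\Delta_2$-formula.

If over one of the models $V$, $V[H]$ every $<\omega_2$-directed closed poset forces $\phi(A)$, then over the other model some $<\omega_2$-directed closed poset forces $\phi(A)$. In particular
\[
V\models\phi(A)\iff V[H]\models\phi(A),
\]
unless $<\omega_2$-directed closed forcing can change the truth value of $\phi(A)$ over $V$ or over $V[H]$.
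\end{Theorem}

The exception cannot be avoided, and in Corollary~\ref{cor:exact} we obtain a characterization of the $\Delta_2$-statements which are generically absolute for $\MM^{++}$. The theorem also applies to statements which closed forcing can change. Consider one of the form ``there is $Y\subseteq H_{\omega_2}$ such that $(H_{\omega_2},\in,Y)\models\psi$''. Once true, it stays true in $<\omega_2$-directed closed extensions. So if it holds in $V[H]$, then it can be forced over $V$ by a $<\omega_2$-directed closed poset.

The same proof handles inner models, with formulas of any complexity. Let $\cS$ be the class of pairs $(x,S)$ such that $S$ is a stationary subset of $[x]^{\aleph_0}$, and let $\mathsf{NS}_{\omega_2}$ be the nonstationary ideal on $\omega_2$. Put
\[
\cC=L([\Ord]^{\leq\aleph_1},\Gamma^\infty)[\cS,\mathsf{NS}_{\omega_2}].
\]
We regard $\cC$ as a structure with predicates for $\Gamma^\infty$, $\cS$ and $\mathsf{NS}_{\omega_2}$. Both the model in Viale's theorem and the model studied in~\cite{MULSAR,KOS} are definable in it.

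\begin{Theorem}\label{thm:B}
Let $\delta,P,H,A$ be as in Theorem~\ref{thm:A}, and assume $\MM^{++}$. Let $B\in V$ be universally Baire and let $B^H$ be its canonical extension to $V[H]$. Then for every formula $\phi$,
\[
\cC^V\models\phi(A,B)\iff\cC^{V[H]}\models\phi(A,B^H).
\]
\end{Theorem}

Both theorems come from a structural result, which uses the following notion.

\begin{Definition}
Let $M$ be a definable inner model of $W$, both satisfying $\ZFC$. We say that $M$ is a \emph{local ground} of $W$ if for every ordinal $\alpha$ there are a poset $\XX\in M$ and an $M$-generic filter $L\subseteq\XX$ such that $L\in W$ and $W_\alpha\subseteq M[L]$.

If $\XX$ can always be taken $<\kappa$-directed closed in $M$, we say that $M$ is a \emph{$<\kappa$-directed closed local ground} of $W$.
\end{Definition}

\begin{Theorem}\label{thm:C}
Let $\delta$ be extendible and let $P_0,P_1\in V_\delta$ force $\MM^{++}$. There is a poset $R\subseteq V_\delta$ such that in every generic extension $W$ of $V$ by $R$ there are $V$-generic filters $H_i\subseteq P_i$ and definable elementary embeddings
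\[
j_i:V[H_i]\to M_i\qquad(i=0,1)
\]
with the following properties:
\begin{enumerate}
\item $j_i(\omega_2^{V[H_i]})=\delta=\omega_2^W$.
\item $M_0$ and $M_1$ are $<\omega_2$-directed closed local grounds of $W$.
\end{enumerate}
If $P_0$ is trivial and $P_1\in\SSP$, we can also require that $j_0$ and $j_1$ be the identity on $H_{\omega_2}^V$.
\end{Theorem}

Our starting point is Poveda's proof of~\cite[Theorem 2.1]{POV}. In our terminology it shows that the ultrapower by the countable stationary tower at a supercompact cardinal is a $\sigma$-closed local ground of the tower extension. The forcing of end-extending submodels used in Section~\ref{sec:mark}, and the identification of the resulting ultrapower with a rank initial segment of $V$, are due to him. They rest in turn on Woodin's method for capturing antichains. The back and forth construction of Section~\ref{sec:conf} is modelled on Woodin's proof for $L([\Ord]^{\aleph_0})$.

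Such a construction produces two generic filters only after a collapse, and by itself gives no reason for them to lie in a common extension preserving $\omega_1$. The work in Section~\ref{sec:joint} is to obtain a common extension, and to obtain it by directed closed forcing on both sides. We use neither $\MM^{+++}$ nor $(*)$.

\section{Background material on towers, large cardinals, forcing axioms}\label{sec:back}

Throughout, $\kappa$ stands for one of the two symbols $\omega_1$, $\omega_2$, interpreted in the model in which we are working. The case $\kappa=\omega_1$ is needed only to deal with forcings outside $\SSP$. For a set $X$ on which $\in$ is extensional, $\pi_X:X\to N_X$ is the transitive collapse. We speak of generic filters over $V$ with the usual conventions.

\subsection{Stationary sets and towers}\label{ss:tower}
A set $a\subseteq P(Y)$ is \emph{stationary in $Y$} if every $F:Y^{<\omega}\to Y$ has a closure point in $a$. We use the pressing down lemma freely, as well as the following observation.

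\begin{fact}\label{fac:stat}
Let $\lambda$ be a limit ordinal, $X\prec V_\lambda$, and $\beta,a\in X$ with $a\subseteq P(V_\beta)$. If $X\cap V_\beta\in a$, then $a$ is stationary in $V_\beta$.
\end{fact}

Indeed, otherwise $X$ would contain a function witnessing nonstationarity, and $X\cap V_\beta$ would be closed under it.

For $\delta$ inaccessible, the tower $\TT_\delta=\TT^\kappa_\delta$ consists of the sets $a\subseteq[V_\beta]^{<\kappa}$ which are stationary in $V_\beta$, for $\omega\leq\beta<\delta$. Thus $\cup a=V_\beta$. We let $b\leq a$ if $\cup a\subseteq\cup b$ and $X\cap\cup a\in a$ for all $X\in b$. The largest condition is $[V_\omega]^{<\kappa}$. We do \emph{not} require that $X\cap\kappa$ be an ordinal, so the embeddings given by $\TT^{\omega_2}_\delta$ may move $\omega_1$.

A $V$-generic $G\subseteq\TT_\delta$ gives an elementary map $j:V\to\Ult(V,G)$, where the ultrapower is formed with the functions in $V$ whose domain is some $[V_\beta]^{<\kappa}$. By pressing down, the identity function on $[V_\beta]^{<\kappa}$ represents $j[V_\beta]$. Hence
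\[
a\in G\iff j[\cup a]\in j(a),
\]
and each $\xi<\delta$ is represented by $X\mapsto\otp(X\cap\xi)$. See~\cite[Chapter 2]{LAR04}.

\subsection{Large cardinals}
Say that $\delta$ is \emph{doubly supercompact} if for every $\lambda$ there is an elementary $j:V\to V^*$ such that $\crit(j)=\delta$, $j(\delta)>\lambda$, $V^*$ is closed under $\lambda$-sequences, and $\delta$ is supercompact in $V^*$. The supercompact cardinals are then stationary in $\delta$.

\begin{fact}\label{fac:ext}
An extendible cardinal is doubly supercompact and a limit of doubly supercompact cardinals. If there is one, then there is a proper class of Woodin cardinals.
\end{fact}

\begin{proof}
A cardinal which is supercompact up to a supercompact cardinal is supercompact. So $\delta$ is doubly supercompact if and only if for every $\lambda\geq\delta$ some normal fine measure on $P_\delta(\lambda)$ concentrates on the $z$ such that $z\cap\delta$ is $<\delta$-supercompact. This is a $\Pi_2$-property. If $\delta$ is extendible, then it is supercompact, and so the measures derived from extendibility embeddings have this property. The remaining assertions follow since $V_\delta\prec_{\Sigma_3}V$ for extendible $\delta$~\cite[\S23]{KAN}.
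\end{proof}

\subsection{$\MM^{++}$}
Let $N\subseteq W$ be transitive models. We say that $N$ is \emph{$\omega_2$-correct} in $W$ if $\omega_1^N=\omega_1^W$ and every stationary subset of $\omega_1$ of $N$ is stationary in $W$. By convention $N$ is always \emph{$\omega_1$-correct} in $W$. Correctness is transitive. Consider the following principle.

\begin{quote}
$\Fk$: Suppose that $Q$ forces that $V$ is $\kappa$-correct in the extension. Then for every large enough regular $\theta$ and every $c\in H_\theta$ there are $Z\prec H_\theta$ and an $N_Z$-generic $g\subseteq\pi_Z(Q)$ such that $Q,c\in Z$, $|Z|<\kappa$, $Z\cap\kappa\in\kappa$, and $N_Z[g]$ is $\kappa$-correct in $V$.
\end{quote}

For $\kappa=\omega_1$ this is a theorem of $\ZFC$. For $\kappa=\omega_2$ it is $\MM^{++}$, in the formulation used in~\cite[Section 2.5]{VIA16}. Observe that every element of such a $Z$ of size less than $\kappa$ is a subset of $Z$.

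\subsection{Infinitary formulas}\label{ss:form}
We use propositional formulas built from a set of letters by negation and by conjunctions and disjunctions of sets of formulas. A set $E$ of letters is regarded as a truth assignment. A formula is \emph{consistent} if it has a model in some set generic extension.

By $\Sigma^1_1$-absoluteness, $\psi$ is inconsistent if and only if some transitive model of $\ZFC^-$ containing $\psi$ believes that $\psi$ has no model after its transitive closure is made countable. So inconsistency is a $\Sigma_1$-property.

For a set $X$ and $\psi\in X$, define $e\models_X\psi$ by the usual recursion, except that only those conjuncts and disjuncts which belong to $X$ are taken into account. If $X\prec V_\lambda$ and $e\subseteq X$, this says that $\pi_X[e]\models\pi_X(\psi)$. Since $V_\lambda\prec_{\Sigma_1}V$ when $\lambda=\beth_\lambda$, we get:

\begin{fact}\label{fac:cons}
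Let $\lambda=\beth_\lambda$, $\psi\in X\prec V_\lambda$ and $e\subseteq X$. If $e\models_X\psi$, then $\psi$ is consistent.
\end{fact}

\subsection{Local grounds}
In the definition of a local ground we have $M[L]\subseteq W$, and hence $W_\alpha=M[L]_\alpha$.

\begin{fact}\label{fac:local}
Let $M$ be a local ground of $W$.
\begin{enumerate}
\item $M$ is a local ground of every set generic extension of $W$.
\item Suppose that $M$ is a $<\kappa$-directed closed local ground of $W$. Then $\kappa^M=\kappa^W$, $M$ is closed under $<\kappa$-sequences in $W$, and $M$ is $\omega_2$-correct in $W$. Moreover the stationary subsets in $M$ of $\kappa$, and of any $[x]^{\aleph_0}$, are stationary in $W$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Let $k\subseteq Q$ be $W$-generic. Given $\alpha$, take $\beta$ so that $W_\beta$ contains $Q$ and a name for each element of $W[k]_\alpha$. If $W_\beta\subseteq M[L]\subseteq W$, then $k$ is $M[L]$-generic and $W[k]_\alpha\subseteq M[L][k]$.

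(2) A counterexample would belong to some $W_\alpha$, and so to a $<\kappa$-closed extension of $M$.
\end{proof}

\section{Marked models and local grounds}\label{sec:mark}

In this section $\delta$ is inaccessible. A \emph{level} is a cardinal $\lambda=\beth_\lambda>\delta$ of countable cofinality.

Consider a tuple $\mm=(\delta,R,r,\cK,c)$ in which $R\subseteq V_\delta$ is a poset, $r:\TT_\delta\to V_\delta$, $\cK\subseteq P(V_{\delta+1})\times P(V_\delta)$, and $c\in V_{\delta+\omega}$ is an auxiliary parameter. For each level $\lambda$ let $\XX_\lambda$ be the set of pairs $(X,g)$ such that
\[
\mm\in X\prec V_\lambda,\qquad |X|<\kappa,\qquad \sup(X\cap\lambda)=\lambda,\qquad (X\cap V_{\delta+1},g)\in\cK.
\]
We let $(Y,h)\leq(X,g)$ if $X\subseteq Y$, $g=h\cap X$, and
\[
X\cap V_\beta=Y\cap V_\beta\quad\text{for all }\beta\in X\cap\delta.
\]

\begin{definition}\label{def:mark}
$\mm$ is a \emph{marking} if the following hold for all levels $\lambda$.
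\begin{enumerate}[label=(M\arabic*),start=0]
\item If $K$ is $V$-generic for $R$, then $r^{-1}[K]$ is $V$-generic for $\TT_\delta$.
\item If $(X,g)\in\XX_\lambda$, then $g$ is an upward closed subset of $X\cap R$ whose elements are pairwise compatible. Moreover, for all $a\in X\cap\TT_\delta$,
\[
r(a)\in g\iff X\cap\cup a\in a.
\]
\item The coordinatewise union of a nonempty directed subset of $\XX_\lambda$ of size less than $\kappa$ belongs to $\XX_\lambda$.
\item For every $q\in R$, the set of $X$ for which there is $g$ with $(X,g)\in\XX_\lambda$ and $q\in g$ is stationary in $V_\lambda$.
\item Let $a$ be stationary in $V_\lambda$ and let $(X,g_X)\in\XX_\lambda$ for each $X\in a$. Then there are
\begin{itemize}
\item an elementary $j:V\to V^*$ such that $\crit(j)=\delta$, $j(\delta)>\lambda$, and $V^*$ is closed under $2^\lambda$-sequences,
\item $q\in j(R)$ and $d\in j(V_\lambda)$,
\end{itemize}
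such that whenever $(Z,h)\in j(\XX_\lambda)$, $q\in h$ and $d\in Z$, we have
\[
Z\cap V_\lambda\in a\quad\text{and}\quad h\cap V_\delta=g_{Z\cap V_\lambda}.
\]
\end{enumerate}
\end{definition}

The union in (M2) is a lower bound of the directed set, so $\XX_\lambda$ is $<\kappa$-directed closed. The main result of this section is the following.

\begin{theorem}\label{thm:mark}
Let $\mm$ be a marking, let $K$ be $V$-generic for $R$, and let $G=r^{-1}[K]$. Then $\Ult(V,G)$ is well-founded. If $j:V\to M$ is the associated embedding, then $j(\kappa)=\delta$ and $M$ is a $<\kappa$-directed closed local ground of $V[K]$.
\end{theorem}

\subsection{Capturing and projecting}
Fix a marking $\mm$. Say that $(Y,h)$ \emph{captures} a pair $(D,x)$ if $h\cap D\neq\emptyset$ and $x=f(Y\cap V_\beta)$ for some infinite $\beta\in Y\cap\delta$ and some function $f\in Y$ with domain $[V_\beta]^{<\kappa}$. Every extension of $(Y,h)$ then captures $(D,x)$ as well.

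Call $X\prec V_\lambda$ \emph{bad} if there are $g$ with $(X,g)\in\XX_\lambda$, a dense $D\subseteq R$ with $D\in X$, and $x\in V_\lambda$, such that no extension of $(X,g)$ in $\XX_\lambda$ captures $(D,x)$.

\begin{lemma}\label{lem:capture}
For each level $\lambda$, the set of bad $X\prec V_\lambda$ is nonstationary.
\end{lemma}

\begin{proof}
Otherwise choose witnesses $g_X,D_X,x_X$ for each bad $X$. By pressing down, and because $\lambda$ has countable cofinality, there are a stationary set $a$ of bad models, a dense set $D$ and $\beta<\lambda$ such that $D_X=D$ and $x_X\in V_\beta$ for all $X\in a$.

Take $j:V\to V^*$, $q$ and $d$ from (M4). Define $f$ on $[V_\lambda]^{<\kappa}$ by $f(X)=j(x_X)$ if $X\in a$, and $f(X)=\emptyset$ otherwise. By the closure of $V^*$ we have $f\in j(V_\lambda)$ and $j\restriction V_\lambda\in V^*$. Pick $q'\leq q$ in $j(D)$. By (M3) in $V^*$ there is $(Z,h)\in j(\XX_\lambda)$ such that $q'\in h$, $Z$ contains $q,d,f,\lambda$, and $Z$ is closed under $j\restriction V_\lambda$. Then $q\in h$. Hence $X=Z\cap V_\lambda$ belongs to $a$, and $h\cap V_\delta=g_X$.

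Since $|X|<\delta$, we have $j(X)=j[X]\subseteq Z$ and $j(g_X)=g_X$. Also
\[
j[X]\cap j(V_\delta)=X\cap V_\delta=Z\cap V_\delta.
\]
It follows that $(Z,h)\leq(j(X),j(g_X))$ in $j(\XX_\lambda)$. Finally $q'\in h\cap j(D)$ and $j(x_X)=f(Z\cap V_\lambda)$, where $\lambda\in Z\cap j(\delta)$. So in $V^*$ an extension of $(j(X),j(g_X))$ captures $(j(D),j(x_X))$. This contradicts the elementarity of $j$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\lambda<\theta$ be levels, and let $(X,g)\in\XX_\theta$ with $\lambda\in X$. Then $(X\cap V_\lambda,g)\in\XX_\lambda$. For every $(Y,h)\leq(X\cap V_\lambda,g)$ in $\XX_\lambda$ there is $(Y',h)\leq(X,g)$ in $\XX_\theta$ with $Y'\cap V_\lambda=Y$.
\end{lemma}

\begin{proof}
The first assertion holds because $X$ contains $V_\lambda$ and a countable cofinal subset of $\lambda$. For the second, let
\[
Y'=\{f(y): f\in X\text{ is a function and }y\in Y\cap\dom f\}.
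\]
Clearly $X\cup Y\subseteq Y'$ and $|Y'|<\kappa$.

Suppose that $V_\theta\models\exists v\,\phi(v,f(y))$, and take $\beta\in X$ such that $V_\beta$ contains a witness. By elementarity $X$ contains a function which chooses a witness in $V_\beta$ for $f(z)$, for each $z\in\dom f$ for which there is one. Its value at $y$ is in $Y'$. Since $Y'$ is closed under pairs, this shows that $Y'\prec V_\theta$.

Suppose that $f(y)\in V_\lambda$, and take $\beta\in X\cap\lambda$ with $y,f(y)\in V_\beta$. Then $f\cap(V_\beta\times V_\beta)\in X\cap V_\lambda\subseteq Y$, so $f(y)\in Y$. Thus $Y'\cap V_\lambda=Y$. In particular $Y'\cap V_{\delta+1}=Y\cap V_{\delta+1}$, so $(Y',h)$ is a condition extending $(X,g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mark}}
Suppose that some $q\in R$ forces the conclusion to fail. Fix a large $n$ and a level $\theta$ with $V_\theta\prec_{\Sigma_n}V$. By (M3) there is a $V$-generic $L\subseteq\XX_\theta$ containing some $(X,g)$ with $q\in g$. Let $(\cX,\mathfrak g)$ be the coordinatewise union of $L$. Let $\sigma:N\to V_\theta$ be the inverse of the transitive collapse of $\cX$, and write $\bar x$ for $\sigma^{-1}(x)$. Put $K=\sigma^{-1}[\mathfrak g]$, so that $\bar q\in K$.

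We show that $K$ is $N$-generic for $\bar R$ and that the conclusion of the theorem holds in $N[K]$. This contradicts the elementarity of $\sigma$.

\begin{claim}
For every dense $D\subseteq R$ in $\cX$ and every $x\in V_\theta$, some member of $L$ captures $(D,x)$.
\end{claim}

\begin{claimproof}
Let $(X,g)\in\XX_\theta$ with $D\in X$. Since $X$ is cofinal in $\theta$, there is a level $\lambda\in X$ with $x\in V_\lambda$. The set of bad submodels of $V_\lambda$ belongs to $X$. So $X\cap V_\lambda$ is not bad, by Lemma~\ref{lem:capture} and Fact~\ref{fac:stat}. By Lemma~\ref{lem:proj} some extension of $(X,g)$ captures $(D,x)$. The claim follows by genericity.
\end{claimproof}

By (M1), $K$ is upward closed and its elements are pairwise compatible. By the claim it meets every dense set in $N$. So it is an $N$-generic filter. Let $G=\bar r^{-1}[K]$. For $\beta\in\cX\cap\delta$, the set $\cX\cap V_\beta$ equals $X\cap V_\beta$ for any $(X,g)\in L$ with $\beta\in X$. So it belongs to $V$ and has size less than $\kappa$. By (M1),
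\[
\bar a\in G\iff\cX\cap\cup a\in a\qquad(a\in\cX\cap\TT_\delta).
\]
Together with Fact~\ref{fac:stat}, this shows that
\[
[\bar f]_G\mapsto f(\cX\cap V_\beta)\qquad(f\in\cX,\ \dom f=[V_\beta]^{<\kappa})
\]
is a well defined isomorphism of $\Ult(N,G)$ with a substructure of $(V_\theta,\in)$. By the claim its range is all of $V_\theta$. Therefore the ultrapower is well-founded, its transitive collapse is $M=V_\theta$, and the ultrapower embedding is $\sigma$. In particular $V_\theta\subseteq N[K]$ and $\sigma$ is definable in $N[K]$.

Next we check that $\sigma(\bar\kappa)=\bar\delta$, that is, $\otp(\cX\cap\delta)=\kappa$. The proper initial segments of $\cX\cap\delta$ have size less than $\kappa$. Each $\alpha<\delta$ is in the range of some $f\in\cX$ whose domain has size less than $\delta$, and then $\alpha\leq\sup(\delta\cap\rng f)\in\cX\cap\delta$. So $\cX\cap\delta$ is unbounded in $\delta$. As $\XX_\theta$ adds no sequences of length less than $\kappa$, the order type is exactly $\kappa$.

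It remains to see that $M$ is a $<\kappa$-directed closed local ground of $N[K]$. Let $\lambda\in\cX$ be a level; the ordinals $\bar\lambda$ are cofinal in $N$. By Lemma~\ref{lem:proj}, the conditions $(X\cap V_\lambda,g)$ with $(X,g)\in L$ and $\lambda\in X$ generate a $V$-generic filter $L_\lambda\subseteq\XX_\lambda$. Its union is $(\cX\cap V_\lambda,\mathfrak g)$. Collapsing this union we get $N_{\bar\lambda},K\in M[L_\lambda]$. Hence
\[
N[K]_{\bar\lambda}=N_{\bar\lambda}[K]\subseteq M[L_\lambda].
\]

Finally we show that $L_\lambda\in N[K]$. The sets $\XX_\lambda$, $\cX\cap V_\lambda=\sigma[N_{\bar\lambda}]$ and $\mathfrak g=\sigma[K]$ belong to $N[K]$. So it suffices to show that $L_\lambda$ is the set of $(X,g)\in\XX_\lambda$ such that
\[
X\subseteq\cX,\qquad g=\mathfrak g\cap X,\qquad X\cap V_\beta=\cX\cap V_\beta\text{ for all }\beta\in X\cap\delta.
\]
The members of $L_\lambda$ have these properties. Conversely, let $(X,g)$ have them. Since $\XX_\lambda$ is $<\kappa$-closed, there is $(Y,h)\in L_\lambda$ such that each $x\in X$ either belongs to $Y$ or belongs to no extension of $(Y,h)$. As $X\subseteq\cX$, we get $X\subseteq Y$. Then $(Y,h)\leq(X,g)$, so $(X,g)\in L_\lambda$. \qed

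\subsection{The stationary tower}

\begin{corollary}\label{cor:tower}
Let $\delta$ be supercompact and let $G$ be $V$-generic for $\TT_\delta$.
\begin{enumerate}
\item The ultrapower $j:V\to M$ is well-founded, $j(\kappa)=\delta=\kappa^{V[G]}$, and $M$ is a $<\kappa$-directed closed local ground of $V[G]$.
\item Let $s\in V[G]$ be a subset of $V$ of size less than $\delta$. Then there are $y\in V$ of size less than $\delta$, $\beta<\delta$, and a family $\langle b_u:u\in y\rangle\in V$ of elements of $V_\beta$, such that $s=\{u\in y:b_u\in G\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $R=\TT_\delta$ and let $r$ be the identity. Let $\cK$ consist of the pairs $(X,g)$ with $g=\{a\in X\cap\TT_\delta:X\cap\cup a\in a\}$. Conditions (M0) and (M2) are immediate. The compatibility in (M1) follows from Fact~\ref{fac:stat}. Condition (M3) is the usual lifting of stationary sets. For (M4) take any $2^\lambda$-supercompactness embedding and $q=d=a$. Now apply Theorem~\ref{thm:mark} and Fact~\ref{fac:local}.

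(2) By (1), $j[s]$ belongs to $M$ and has size less than $j(\kappa)$ there. So $j[s]=[f]_G$ for some $f$ with domain $[V_\alpha]^{<\kappa}$ whose values have size less than $\kappa$. Let $y=\bigcup\rng f$. Let $b_u=\{X:u\in f(X)\}$ if this set is stationary in $V_\alpha$, and $b_u=\emptyset$ otherwise.
\end{proof}

\section{$\MM^{++}$ and pairs of towers}\label{sec:conf}

\subsection{Absorption}
It is known that under $\MM^{++}$ the stationary tower absorbs every small $\SSP$-forcing~\cite{VIAREV}. The next lemma shows that this can be done while keeping a given initial segment of the generic filter. It is the only place where we use the forcing axiom.

By a \emph{tower embedding of $U$ in $W$} we mean either the identity map on $U$, or the embedding into a well-founded ultrapower by a $U$-generic filter $G\in W$ for one of the towers $\TT^{\omega_1}_\gamma$, $\TT^{\omega_2}_\gamma$ of $U$. We call $\gamma$ its height. The identity has height $0$.

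\begin{lemma}\label{lem:abs}
Let $U\models\ZFC+\Fk$, let $\gamma'$ be supercompact in $U$, and let $W=U[k]$, where $k$ is $U$-generic for some $Q\in U_{\gamma'}$. Let $j:U\to M$ be a tower embedding of $U$ in $W$ of height $\gamma<\gamma'$. Assume that $M$ is a local ground of $W$ and is $\kappa$-correct in $W$.

Then in a generic extension of $W$ there is a $U$-generic $G'\subseteq\TT^\kappa_{\gamma'}$ such that:
\begin{enumerate}
\item $W\subseteq U[G']$, and $W$ is $\kappa$-correct in $U[G']$.
\item If $j$ is given by a filter $G\subseteq\TT^\kappa_\gamma$, then $G'\cap\TT^\kappa_\gamma=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the case in which $j$ is given by $G\subseteq\TT_\gamma=\TT^\kappa_\gamma$. In the other cases one simply omits clause (b) below and the steps which concern it.

Let $\dot G$ be a $Q$-name for $G$, and let $q_0\in k$ force the hypotheses. It suffices to find, for each $q\leq q_0$, a $U$-generic filter containing $q$ for which the conclusion holds. For then no extension of $q_0$ forces the conclusion to fail.

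Fix $q\leq q_0$, and fix $\lambda=\beth_\lambda<\gamma'$ with $Q,\dot G,\gamma\in U_\lambda$. In $U$ let $a$ be the set of $X\prec U_\lambda$ of size less than $\kappa$ which contain $Q,q,\dot G,\gamma$ and for which there is an $N_X$-generic $k_X\subseteq\pi_X(Q)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\pi_X(q)\in k_X$, and $N_X[k_X]$ is $\kappa$-correct in the universe.
\item For $b\in X\cap\TT_\gamma$, we have $\pi_X(b)\in\pi_X(\dot G)^{k_X}$ if and only if $X\cap\cup b\in b$.
\end{enumerate}

\begin{claim}
$a$ is stationary in $U_\lambda$.
\end{claim}

\begin{claimproof}
Let $F:U_\lambda^{<\omega}\to U_\lambda$ be in $U$. We may assume that $q\in k$. Choose $\XX\in M$ and an $M$-generic $L\subseteq\XX$ in $W$ such that $M[L]$ contains $U_\lambda[k]$ and $j\restriction U_\lambda$. Since $M[L]\subseteq W$, the model $M$ is $\kappa$-correct in $M[L]$.

Consider $X^*=j[U_\lambda]\in M[L]$. It is an elementary submodel of $j(U_\lambda)$, it is closed under $j(F)$, and its transitive collapse is $U_\lambda$. Together with the filter $k$, it satisfies (a) and (b) in $M[L]$ for the parameters $j(Q),j(q),j(\dot G),j(\TT_\gamma)$. Indeed $U_\lambda[k]$ has the same subsets of $\omega_1$ as $W$, and $b\in G$ if and only if $j[\cup b]\in j(b)$. Moreover:
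\begin{enumerate}[label=(\alph*),start=3]
\item For each $b\in X^*\cap j(\TT_\gamma)$, the set $X^*\cap\cup b$ belongs to $M$ and has size less than $\kappa$ in $M$.
\end{enumerate}
Restricting $\XX$ to a condition in $L$, we may assume that $\XX$ forces that $M$ is $\kappa$-correct in the extension and that there is a set with all these properties.

Now apply $\Fk$ in $M$. We get $Z\prec H_\theta^M$ containing all the parameters, and a filter $g$ such that $N_Z[g]$ is $\kappa$-correct in $M$. In $N_Z[g]$ there is a set $\bar X$ which has the listed properties for the collapsed parameters. Let $X=\pi_Z^{-1}[\bar X]\in M$. Then $X\prec j(U_\lambda)$, $X$ is closed under $j(F)$, and $|X|<\kappa$ in $M$. It has the same transitive collapse as $\bar X$, so it satisfies (a) in $M$.

Let $b\in X\cap j(\TT_\gamma)$. By (c), $\bar X\cap\pi_Z(\cup b)=\pi_Z(x)$ for some $x\in Z$ of size less than $\kappa$. Then $x\subseteq Z$, and so $X\cap\cup b=x$. Hence $X\cap\cup b\in b$ if and only if $\bar X\cap\pi_Z(\cup b)\in\pi_Z(b)$, and (b) passes from $\bar X$ to $X$.

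Thus $j(a)$ contains a closure point of $j(F)$, and the claim follows by elementarity.
\end{claimproof}

Let $G'\subseteq\TT_{\gamma'}$ be $U$-generic with $a\in G'$, and let $j':U\to M'$ be the ultrapower. Then $j'[U_\lambda]\in j'(a)$. By (a), $M'$ contains a $U$-generic $k'\subseteq Q$ such that $q\in k'$ and $U_\lambda[k']$ is $\kappa$-correct in $M'$. By Corollary~\ref{cor:tower} and Fact~\ref{fac:local}, $U[k']$ is then $\kappa$-correct in $U[G']$. By (b), for $b\in\TT_\gamma$,
\[
b\in\dot G^{k'}\iff j'[\cup b]\in j'(b)\iff b\in G'.
\]
Since $U[G']$ is a generic extension of $U[k']$, the conclusion holds for $k'$.
\end{proof}

\subsection{Configurations}\label{ss:conf}
From here to the end of Subsection~\ref{ss:proofjoint}, we fix $\kappa$, a doubly supercompact $\delta$, and posets $P_0,P_1\in V_\delta$ which force $\Fk$.

For inaccessible $\gamma$ with $P_0,P_1\in V_\gamma$, let $S^i_\gamma=P_i*\dot\TT_\gamma$. We present it as the set of pairs $(p,\dot b)\in V_\gamma$ such that $p\Vdash\dot b\in\dot\TT_\gamma$. Our letters are the elements of
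\[
\Lambda=\{(i,p,\dot b): i<2,\ (p,\dot b)\in S^i_\delta\}.
\]
Those with first entry $i$ are the \emph{$i$-letters}. Let $\cL$ be the set of formulas over $\Lambda$ which belong to $V_\delta$. For $E\subseteq\Lambda$ let $E^i=\{(p,\dot b):(i,p,\dot b)\in E\}$.

\begin{definition}
A set $E\subseteq\Lambda$ in a generic extension of $V$ is a \emph{configuration} if:
\begin{enumerate}
\item Each $E^i$ is a $V$-generic filter on $S^i_\delta$. We then write $E^i=H_i*G_i$.
\item $E\cap V_\gamma\in V[E^0]\cap V[E^1]$ for every $\gamma<\delta$.
\end{enumerate}
\end{definition}

For a $P_i$-name $\dot b\in V_\delta$, let $\langle\dot b\rangle_i$ be the disjunction of all letters of the form $(i,p,\dot b)$. For $p\in P_i$, let $\langle p\rangle_i$ be the letter $(i,p,\dot 1)$, where $\dot 1$ names the largest condition of the tower. If $E^i$ is generic, these two formulas say that $\dot b^{H_i}\in G_i$ and that $p\in H_i$, respectively.

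\begin{lemma}\label{lem:D}
There is a family $\cD\in V$ of subsets of $\cL$ with the following properties in every generic extension.
\begin{enumerate}
\item $E$ is a configuration if and only if every $D\in\cD$ has a member true in $E$.
\item Let $E$ be a configuration and $i<2$. Let $d\in V[E^i]$ be a sequence of members of $\cD$ of length less than $\delta$. Then there is $\gamma<\delta$ such that each $d(\xi)$ has a member in $V_\gamma$ which is true in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $S^l_\delta$ with the set of $l$-letters. For $l=0,1$ we put the following sets in $\cD$:
\begin{itemize}
\item $\{s\to t\}$ for $s\leq t$ in $S^l_\delta$, and $\{\neg(s\wedge t)\}$ for incompatible $s,t\in S^l_\delta$;
\item every dense subset of $S^l_\delta$;
\item for each $\gamma<\delta$, the set of all formulas in $\cL$ of the form
\[
\bigwedge\{u\leftrightarrow\chi_u:u\in\Lambda\cap V_\gamma\},
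\]
where the $\chi_u$ involve only $l$-letters.
\end{itemize}

(1) The first two items say that $E^l$ is a generic filter. A formula as in the third item defines $E\cap V_\gamma$ in $V[E^l]$. Conversely, suppose that $E\cap V_\gamma\in V[E^l]$. By Corollary~\ref{cor:tower}(2) applied in $V[H_l]$, $E$ satisfies such a formula with each $\chi_u$ of the form $\langle\dot b_u\rangle_l$.

(2) By Corollary~\ref{cor:tower}(2) applied in $V[H_i]$, the sequence $d$ can be computed from an element of $V$ and some $E\cap V_\beta$ with $\beta<\delta$. So $d$ belongs to both $V[E^0]$ and $V[E^1]$. The cardinal $\delta$ is regular in both models.

To each $D\in\cD$ we can attach in $V$ an index $l(D)<2$ and an ordinal $\gamma(D)<\delta$ such that the truth values of the members of $D$ depend only on $E^{l(D)}$ and $E\cap V_{\gamma(D)}$. The ordinals $\gamma(d(\xi))$ are bounded by some $\gamma_0<\delta$. For each $l$, the model $V[E^l]$ contains $d$ and $E\cap V_{\gamma_0}$. So it contains the function sending each $\xi$ with $l(d(\xi))=l$ to the least rank of a true member of $d(\xi)$. Both of these functions are bounded below $\delta$.
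\end{proof}

\subsection{Existence of configurations}

\begin{definition}
A \emph{position} consists of a generic extension $W$ of $V$ by a poset in $V_\delta$ and, for $i=0,1$,
\begin{itemize}
\item a $V$-generic filter $H_i\subseteq P_i$ with $H_i\in W$,
\item a tower embedding $j_i:V[H_i]\to M_i$ in $W$ of height less than $\delta$,
\end{itemize}
such that each $M_i$ is a local ground of $W$ and is $\kappa$-correct in $W$.
\end{definition}

Given a position, $i<2$ and a large enough supercompact $\gamma'<\delta$, we can apply Lemma~\ref{lem:abs} to $U=V[H_i]$. Replace $W$ by $V[H_i][G']$, replace $j_i$ by the embedding given by $G'$, and keep $j_{1-i}$. The result is again a position. On side $i$ this follows from Corollary~\ref{cor:tower} and Fact~\ref{fac:local}(2). On side $1-i$ it follows from Fact~\ref{fac:local}(1) and the transitivity of correctness. We call this operation \emph{advancing side $i$ to $\gamma'$}.

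\begin{lemma}\label{lem:complete}
For every position there is, in a generic extension of $W$, a configuration $E$ with the same filters $H_0,H_1$ and with the following property. If $j_i$ is given by a filter $G\subseteq\TT^\kappa_\gamma$, then $G_i\cap\TT^\kappa_\gamma=G$.
\end{lemma}

\begin{proof}
Work in an extension of $W$ in which $V_{\delta+1}$ is countable. Every advance takes place in a generic extension by a poset of size less than $\delta$, so it can be carried out there. Enumerate the dense sets in $V$ of $S^0_\delta$ as $\langle D_{2n}:n<\omega\rangle$, and those of $S^1_\delta$ as $\langle D_{2n+1}:n<\omega\rangle$.

At step $n$, let $i$ be the parity of $n$. Advance side $i$ to a supercompact $\gamma_n<\delta$ such that $D_n\cap V_{\gamma_n}$ is dense in $S^i_{\gamma_n}$. This is possible because the supercompact cardinals are stationary in $\delta$. We also arrange that the $\gamma_n$ increase to $\delta$. The filter on $S^i_{\gamma_n}$ obtained at this step is $V$-generic, so it meets $D_n$.

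By Lemma~\ref{lem:abs}(2), the filters obtained on side $i$ extend one another. They also extend the given $G$, if there is one. Their union $E^i$ is therefore $V$-generic for $S^i_\delta$. By Lemma~\ref{lem:abs}(1), the model obtained at step $n$ contains the filters obtained at all earlier steps, and this model is contained in $V[E^i]$. So $E\cap V_\gamma\in V[E^0]\cap V[E^1]$ for all $\gamma<\delta$.
\end{proof}

\section{The forcing of configurations}\label{sec:joint}

Let $\Phi=\bigwedge_{D\in\cD}\bigvee D$, so that the models of $\Phi$ are the configurations. Assume that there is a position, so that $\Phi$ is consistent. Define
\[
R=\{\psi\in\cL:\Phi\wedge\psi\text{ is consistent}\},
\]
and let $\psi\leq\chi$ if $\Phi\wedge\psi\wedge\neg\chi$ is inconsistent.

Let $K$ be $V$-generic for $R$ and put $E=K\cap\Lambda$. For $\chi\in\cL$, the set $\{\chi,\neg\chi\}\cap R$ is predense. Below any disjunction in $R$, the disjuncts which lie in $R$ are predense. By induction on formulas it follows that
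\[
K=\{\psi\in\cL:E\models\psi\}.
\]
For $D\in\cD$ the set $D\cap R$ is predense, so $E$ is a configuration. We write $H_i,G_i$ for its filters. The main result of this section is the following.

\begin{theorem}\label{thm:joint}
Let $K$ be $V$-generic for $R$. Then $\Ult(V[H_0],G_0)$ and $\Ult(V[H_1],G_1)$ are both $<\kappa$-directed closed local grounds of $V[K]$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:joint}}\label{ss:proofjoint}
Fix $i<2$. Write $H=H_i$ and $U=V[H]$, and drop the subscript from $\langle\,\cdot\,\rangle_i$. The map $p\mapsto\langle p\rangle$ induces a complete homomorphism from the boolean completion of $P_i$ to that of $R$. The quotient is
\[
R_H=\{\psi\in R:\psi\wedge\langle p\rangle\in R\text{ for all }p\in H\}.
\]
As usual, the $U$-generic filters on $R_H$ are exactly the $V$-generic filters on $R$ whose $i$-th filter is $H$. So it suffices to define in $U$ a marking for $R_H$ with $r^{-1}[K]=G_i$, and to apply Theorem~\ref{thm:mark} in $U$. In what follows $\TT_\delta$ is the tower of $U$.

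\subsubsection*{The marking}
For $a\in\TT_\delta$ choose a letter $r(a)=(i,p,\dot b)$ with $p\in H$ and $\dot b^H=a$. Then $r^{-1}[K]=G_i$, which gives (M0).

Given a set $X$, call $e\subseteq X\cap\Lambda$ \emph{admissible for $X$} if:
\begin{enumerate}[label=(A\arabic*)]
\item For each $D\in X\cap\cD$ there is $\psi\in X\cap D$ with $e\models_X\psi$.
\item An $i$-letter $(i,p,\dot b)\in X$ belongs to $e$ if and only if $p\in H$ and $X\cap\cup\dot b^H\in\dot b^H$.
\end{enumerate}
Thus side $i$ of $e$ is determined by $X$, while side $1-i$ is additional structure. Put
\[
g(X,e)=\{\psi\in X\cap\cL:e\models_X\psi\}.
\]
These notions depend only on $e$ and $X\cap U_{\delta+1}$. Let $\cK$ be the set of pairs $(X,g(X,e))$ with $X\subseteq U_{\delta+1}$ and $e$ admissible for $X$. Let $c=(P_0,P_1,H,\Lambda,\cL,\cD,R)$ and $\mm=(\delta,R_H,r,\cK,c)$. We verify (M1)--(M4) for a fixed level $\lambda$.

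\subsubsection*{Verification of \textup{(M1)}}
Let $(X,g)\in\XX_\lambda$ with $g=g(X,e)$, and let $\psi\in g$. For every $p\in X\cap H$ we have $e\models_X\Phi\wedge\psi\wedge\langle p\rangle$. By Fact~\ref{fac:cons} this formula is consistent. By the elementarity of $X$ it is consistent for every $p\in H$, so $\psi\in R_H$.

Since $g$ is closed under finite conjunctions, its elements are pairwise compatible. Suppose that $\psi\in g$ and $\chi\in(X\cap R_H)\setminus g$. Then $\psi\wedge\neg\chi\in g\subseteq R$, so $\psi\not\leq\chi$. Thus $g$ is upward closed. The last clause of (M1) is (A2).

\subsubsection*{Verification of \textup{(M2)}}
Let $(Y,h)$ be the union of a directed family of fewer than $\kappa$ conditions, and let $e'=h\cap\Lambda$. Let $(X,g(X,e))$ be in the family. For $\beta\in X\cap\delta$ we have $Y\cap U_\beta=X\cap U_\beta$ and $e'\cap U_\beta=e\cap U_\beta$. Every $\psi\in X\cap\cL$ lies in such a $U_\beta$, so $e'\models_Y\psi$ if and only if $e\models_X\psi$. Each element of $Y$ lies in some model of the family. Hence $e'$ is admissible for $Y$ and $h=g(Y,e')$.

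\subsubsection*{Verification of \textup{(M3)}}
Here we must pass from a configuration in some generic extension to a model in $U$ of size less than $\kappa$. We choose the second side generically over a countable model and then enlarge that model.

Let $\psi\in R_H$, and let $F:U_\lambda^{<\omega}\to U_\lambda$ be in $U$. Forcing with $R_H$ below $\psi$, we get a configuration $E\models\psi$ with $H_i=H$. Let $W=V[E^i]=U[G_i]$, and let $j:U\to M$ be the ultrapower by $G_i$. By Corollary~\ref{cor:tower}, in $W$ we have $\delta=\nu^+$ where $\nu$ is $\omega$ or $\omega_1$, and $M$ is closed under $\nu$-sequences.

Since $E$ lies in a generic extension of $W$, there are in $W$ a poset $C$ and a $C$-name $\dot E$ for a configuration which satisfies $\psi$ and whose side $i$ is $E^i$. By the definition of a configuration and Lemma~\ref{lem:D}(2), $C$ forces:
\begin{enumerate}[label=(\roman*)]
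\item $\dot E\cap V_\gamma\in W$ for every $\gamma<\delta$.
\item For every $d:\nu\to\cD$ in $W$ there is $\gamma<\delta$ such that each $d(\xi)$ has a member in $V_\gamma$ which is true in $\dot E\cap V_\gamma$.
\end{enumerate}

Work in $W$. Take a countable $Y\prec H_\theta$ containing all the sets mentioned, with $\theta$ large and regular. Take an $N_Y$-generic filter for $\pi_Y(C)$, and let $\bar E$ be the value of $\pi_Y(\dot E)$. By (i), for each $\gamma\in Y\cap\delta$ there is $e_\gamma\in Y$ with
\[
\pi_Y(e_\gamma)=\bar E\cap\pi_Y(V_\gamma).
\]
By elementarity $e_\gamma\subseteq\Lambda\cap V_\gamma$, the $e_\gamma$ cohere, and $e_\gamma$ agrees with $E$ on the $i$-letters in $V_\gamma$. Let $e=\bigcup_{\gamma\in Y\cap\delta}e_\gamma$ and $\gamma^*=\sup(Y\cap\delta)$. Then $e\models\psi$. Put
\[
Z=\{f(\xi): f\in Y\text{ is a function with domain }\nu,\ \xi<\nu\}\prec H_\theta.
\]
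Since $\delta$ is regular and each $U_\gamma$ with $\gamma<\delta$ has size at most $\nu$, we have $Z\cap U_\delta=U_{\gamma^*}$. In particular, for formulas in $Z\cap\cL$ the relation $\models_Z$ is ordinary satisfaction.

Each $D\in Z\cap\cD$ is $d(\xi)$ for some $d:\nu\to\cD$ in $Y$. Apply (ii) to $\pi_Y(d)$ and $\bar E$, and let $\pi_Y(\gamma)$ be the resulting bound. What (ii) then asserts is a statement about $\pi_Y(d)$, $\pi_Y(V_\gamma)$ and $\pi_Y(e_\gamma)$, all of which belong to $N_Y$. By elementarity, for \emph{every} $\xi<\nu$ the set $d(\xi)$ has a member in $V_\gamma$ which is true in $e_\gamma$. So $e$ satisfies (A1) for $Z$.

Now let $X=j[Z\cap U_\lambda]$. Both $X$ and $j[e]$ belong to $M$. There $X$ is a cofinal elementary submodel of $j(U_\lambda)$ of size less than $j(\kappa)$. It contains $j(\mm)$ and is closed under $j(F)$. The set $j[e]$ satisfies (A1) for $X$ with respect to $j(\cD)$, and $j[e]\models_Xj(\psi)$.

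To check (A2), let $(i,p,\dot b)\in Z$. If $p\notin H$, this letter is not in $e$. If $p\in H$, let $b=\dot b^H$. Then $\cup b\subseteq Z$, so $X\cap\cup j(b)=j[\cup b]$. Hence
\[
(i,p,\dot b)\in e\iff b\in G_i\iff X\cap\cup j(b)\in j(b).
\]
So in $M$ there is $(X,g)\in j(\XX_\lambda)$ such that $j(\psi)\in g$ and $X$ is closed under $j(F)$. By elementarity (M3) holds.

\subsubsection*{Verification of \textup{(M4)}}
Let $a$ be stationary in $U_\lambda$, and for $X\in a$ let $(X,g_X)\in\XX_\lambda$ with $g_X=g(X,e_X)$. For $u\in\Lambda$ put
\[
a_u=\{X\in a:u\in e_X\}.
\]
Choose $P_i$-names $\dot a$ and $\dot a_u$ for these sets, with $d=(\lambda,\dot a,\langle\dot a_u:u\in\Lambda\rangle)\in V_{\lambda+\omega}$.

Let $j:V\to V^*$ witness that $\delta$ is doubly supercompact for the cardinal $|V_{\lambda+\omega}|$. It lifts to $j:U\to U^*=V^*[H]$, and $U^*$ is closed under $2^\lambda$-sequences in $U$. Everything proved in Section~\ref{sec:conf} holds in $V^*$ for $j(\delta)$, and $j(\Lambda)\cap V_\delta=\Lambda$. Consider the following formula in $j(\cL)$:
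\[
q=\langle\dot a\rangle\wedge\bigwedge_{u\in\Lambda}\bigl(u\leftrightarrow\langle\dot a_u\rangle\bigr).
\]

\begin{claim}
$q\in j(R_H)$.
\end{claim}

\begin{claimproof}
Let $\gamma\in(\lambda,j(\delta))$ be supercompact in $V^*$. Let $G$ be $U^*$-generic for the tower $\TT_\gamma$ of $U^*$, with $a\in G$. Let $W=U^*[G]$, and let $j_G:U^*\to M$ be the ultrapower. Put
\[
E=\{u\in\Lambda:a_u\in G\}.
\]
The model $X=j_G[U_\lambda]$ belongs to $j_G(a)$. By \L o\'s's theorem, the assignment attached to it is $j_G[E]$. So $j_G[E]$ is admissible for $X$ in $M$. The transitive collapse of $X$ is $U_\lambda$, so (A1) says that $E\models\Phi$. That is, $E$ is a configuration at $\delta$. Condition (A2) says that $E^i=H*(G\cap\TT_\delta)$.

Write $E^{1-i}=H'*G'$, and let $j':V^*[H']\to M'$ be the ultrapower by $G'$. We check that $W$, with the filters $H,H'$ and the embeddings $j_G,j'$, is a position over $V^*$ for $j(\delta)$. For $M$ the requirements follow from Corollary~\ref{cor:tower} and Fact~\ref{fac:local}(2).

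Since $\delta$ is supercompact in $V^*$, Corollary~\ref{cor:tower} shows that $M'$ is a local ground of $V^*[E^{1-i}]$. The model $W$ is a generic extension of $V^*[E^{1-i}]$, so $M'$ is a local ground of $W$.

Suppose that $\kappa=\omega_2$; we must check that $M'$ is correct in $W$. Let $M''=\Ult(U^*,G\cap\TT_\delta)$. Because $E$ is a configuration, Corollary~\ref{cor:tower} shows that the four models
\[
M',\quad V^*[E^{1-i}],\quad V^*[E^i],\quad M''
\]
have the same bounded subsets of $\delta$, and that $\delta$ is their $\omega_2$. The factor map $M''\to M$ which sends $[f]$ to $[f]$ is elementary. It fixes every $\xi<\delta$, since $\xi$ is represented by the same function in both ultrapowers. So it fixes $\omega_1^{M''}$ and its subsets. Hence $M''$ is $\omega_2$-correct in $M$, and so in $W$. The same then holds for $M'$.

By Lemma~\ref{lem:complete} in $V^*$ there is a configuration $E^*$ at $j(\delta)$ whose two sides extend $H*G$ and $H'*G'$. Then $E^*\cap\Lambda=E$. Moreover $E^*\models\langle\dot a\rangle$, and $E^*\models\langle\dot a_u\rangle$ if and only if $a_u\in G$. So $E^*\models q\wedge\langle p\rangle$ for every $p\in H$, which proves the claim.
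\end{claimproof}

Now let $(Z,h)\in j(\XX_\lambda)$ with $q\in h$ and $d\in Z$, and put $X=Z\cap U_\lambda$. Let $\dot b$ be either $\dot a$, or $\dot a_u$ for some $u\in Z\cap\Lambda$. We check that
\[
\langle\dot b\rangle\in h\iff X\in\dot b^H.
\]
The members of $\dot b^H$ are cofinal submodels of $U_\lambda$. So if $\dot b^H$ is a condition of the tower, then $\cup\dot b^H=U_\lambda$. The forward implication thus follows from (A2). Conversely, if $X\in\dot b^H$, then $\dot b^H$ is a condition by Fact~\ref{fac:stat}. Some $p\in H\cap Z$ forces this, and (A2) applies to the letter $(i,p,\dot b)$.

Since $q\in h$, it follows that $X\in a$, and that for $u\in Z\cap\Lambda$,
\[
u\in h\iff X\in a_u\iff u\in e_X.
\]
As $Z\cap U_\delta=X\cap U_\delta$, we conclude that $h\cap U_\delta=g(X,e_X)=g_X$. This proves (M4), and with it Theorem~\ref{thm:joint}. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
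By Fact~\ref{fac:ext}, $\delta$ is doubly supercompact and there is a doubly supercompact $\eta<\delta$ with $P_0,P_1\in V_\eta$. We use Theorem~\ref{thm:joint} twice.

First take $\kappa=\omega_1$, with $\eta$ in place of $\delta$. A generic extension by $P_0\times P_1$, with the two identity embeddings, is a position. So Theorem~\ref{thm:joint} applies. It gives a generic extension $W'$ of $V$ by a poset contained in $V_\eta$, filters $H_0,H_1\in W'$, and tower embeddings of $V[H_0]$ and $V[H_1]$ into $<\omega_1$-directed closed local grounds of $W'$. By Fact~\ref{fac:local}(2) these local grounds are $\omega_2$-correct in $W'$.

Hence $W'$, with these embeddings, is a position for $\kappa=\omega_2$ and $\delta$. So Theorem~\ref{thm:joint} applies again. Let $R$ be the corresponding forcing, and let $j_i$ be the ultrapower embedding given by $G_i$. Clause (2) of Theorem~\ref{thm:C} is the conclusion of Theorem~\ref{thm:joint}. Clause (1) follows from Corollary~\ref{cor:tower} and Fact~\ref{fac:local}(2).

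Now assume that $P_0$ is trivial and $P_1\in\SSP$. Then $V[H_1]$, with the two identity embeddings, is already a position for $\kappa=\omega_2$. Advance side $0$ and then side $1$. The resulting model has the same $\omega_1$ as $V$, so neither embedding moves $\omega_1$. Let $\dot c_i$ be a $P_i$-name for the condition
\[
\{X\in[V[H_i]_{\omega_1}]^{<\omega_2}:\omega_1\subseteq X\}.
\]
This condition belongs to a generic filter for the tower exactly when the associated embedding fixes $\omega_1$. By Lemma~\ref{lem:complete}, the formula $\langle\dot c_0\rangle_0\wedge\langle\dot c_1\rangle_1$ therefore belongs to $R$. Restrict $R$ to this condition. Then $j_0$ and $j_1$ fix $\omega_1$, hence all its subsets, and hence every element of $H_{\omega_2}^V$. \qed

\section{Generic absoluteness}\label{sec:abs}

If Theorem~\ref{thm:A} or Theorem~\ref{thm:B} failed for some generic filter, then some $p\in P$ would force the failure. So we may replace $P$ by its restriction to an arbitrary condition, and it suffices to prove the conclusions for one generic filter.

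Apply Theorem~\ref{thm:C} with $P_0$ trivial and $P_1=P$, and put $H=H_1$. We get a model $W$ and embeddings
\[
j_0:V\to M_0,\qquad j_1:V[H]\to M_1
\]
with $j_0(A)=j_1(A)=A$.

\subsection{Proof of Theorem~\ref{thm:A}}
There are formulas $\chi_0,\chi_1$ such that, provably in $\ZFC$,
\[
\phi(x)\iff\exists\alpha\,(V_\alpha\models\chi_0(x)),\qquad
\neg\phi(x)\iff\exists\alpha\,(V_\alpha\models\chi_1(x)).
\]
Suppose that over $V[H_i]$ every $<\omega_2$-directed closed poset forces $\phi(A)$. By elementarity the same is true over $M_i$. Each $W_\alpha$ is a rank initial segment of a $<\omega_2$-directed closed extension of $M_i$. So no $W_\alpha$ satisfies $\chi_1(A)$, and $W\models\phi(A)$.

Hence some $W_\alpha$ satisfies $\chi_0(A)$. This $W_\alpha$ is also a rank initial segment of a $<\omega_2$-directed closed extension of $M_{1-i}$, and that extension satisfies $\phi(A)$. Restricting to a condition, we get a $<\omega_2$-directed closed poset which forces $\phi(A)$ over $M_{1-i}$. By elementarity there is such a poset in $V[H_{1-i}]$.

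The last assertion of the theorem follows by applying this to $\phi$ and to $\neg\phi$. \qed

\begin{corollary}\label{cor:exact}
Assume that there is a proper class of extendible cardinals, and let $\phi(x)$ be a $\Delta_2$-formula. Let $U$ range over the set generic extensions of $V$ which satisfy $\MM^{++}$. The following are equivalent:
\begin{enumerate}
\item For all $U$ and $A\in H_{\omega_2}^U$, no $<\omega_2$-directed closed poset changes the truth value of $\phi(A)$ over $U$.
\item For all $U$ and $A\in H_{\omega_2}^U$, no $\SSP$-poset which forces $\MM^{++}$ changes the truth value of $\phi(A)$ over $U$.
\end{enumerate}
If they hold and $A\in H_{\omega_1}^U$, then no poset whatever which forces $\MM^{++}$ changes the truth value of $\phi(A)$ over $U$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A} applied in $U$, (1) implies (2) and the last assertion. Conversely, $<\omega_2$-directed closed posets are in $\SSP$ and preserve $\MM^{++}$ (Larson~\cite{LAR00} for $\MM$; see~\cite{COX} for $\MM^{++}$). So (2) implies (1).
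\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We recall the facts on universally Baire sets which we need; see~\cite{FMW}, \cite[Section 3.3]{LAR04} and~\cite{STE}.

A set of reals is universally Baire if for every poset $Q$ it is the projection of a tree $T$ for which there is a tree $S$ such that $Q$ forces $p[T]$ and $p[S]$ to be complements. The canonical extension of the set to a $Q$-extension is then $p[T]$.

A tower $\langle\mu_n:n<\omega\rangle$ of ultrafilters on the sets $\zeta^n$ is \emph{countably complete} if every choice of sets $C_n\in\mu_n$ has a \emph{thread}, that is, some $t\in\zeta^\omega$ with $t\restriction n\in C_n$ for all $n$. A set $B\subseteq\omega^\omega$ is \emph{$\gamma$-homogeneous} if there is a system $\langle\mu_s:s\in\omega^{<\omega}\rangle$ of $\gamma$-complete ultrafilters on the sets $\zeta^{|s|}$, coherent under projections, such that $x\in B$ exactly when $\langle\mu_{x\restriction n}:n<\omega\rangle$ is countably complete.

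By theorems of Martin, Solovay, Steel and Woodin, if there is a proper class of Woodin cardinals, then a set is universally Baire if and only if it is $\gamma$-homogeneous for all $\gamma$. By Fact~\ref{fac:ext} this applies in all our models.

\begin{lemma}\label{lem:uB}
$(\Gamma^\infty)^{M_i}=(\Gamma^\infty)^W$ for $i=0,1$.
\end{lemma}

\begin{proof}
Write $j:U\to M$ for $j_i$. The models $M$ and $W$ have the same reals.

Let $B$ be universally Baire in $M$, and let $Q\in W$. Choose $L\subseteq\XX$ such that $M[L]$ contains $Q$, all subsets of $Q$ in $W$, and all nice $Q$-names for reals in $W$. Trees in $M$ which witness that $B$ is universally Baire for $\XX*\dot Q$ also witness this for $Q$ in $M[L]$, and hence in $W$.

Conversely, let $B$ be universally Baire in $W$, and let $\gamma>\delta$ be regular. Take a system witnessing that $B$ is $\gamma$-homogeneous in $W$. The model $W$ is an extension of $U$ by a poset of size at most $\delta$. By the L\'evy--Solovay theorem, the ultrafilters of the system are generated by ultrafilters $\mu_s\in U$, and every ordinal valued function in $W$ agrees almost everywhere with one in $U$. The system $\langle j(\mu_s):s\in\omega^{<\omega}\rangle$ belongs to $M$ by closure. We show that it witnesses that $B$ is $\gamma$-homogeneous in $M$.

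Let $x\in B$, and let $B_n\in j(\mu_{x\restriction n})$ for each $n$. The set $B_n$ is represented by a function with fewer than $\delta$ values, all in $\mu_{x\restriction n}$. The intersection $C_n$ of these values is in $\mu_{x\restriction n}$, and $j(C_n)\subseteq B_n$. If $t\in W$ is a thread through the $C_n$, then $j\circ t\in M$ is a thread through the $B_n$.

Let $x\notin B$. Take sets of measure one with no thread, and consider the rank function on the tree of their finite threads. From it we get sets $C_n\in\mu_{x\restriction n}$ and ordinal valued functions $f_n\in U$ such that $f_{n+1}(t)<f_n(t\restriction n)$ for all $t\in C_{n+1}$. The sequence $\langle j(C_n):n<\omega\rangle$ belongs to $M$. It has no thread, since along a thread the functions $j(f_n)$ would give a descending sequence of ordinals.
\end{proof}

By Fact~\ref{fac:local}(2), $M_i$ and $W$ have the same $\omega_1$-sequences of ordinals. By the same fact, the predicates $\cS$ and $\mathsf{NS}_{\omega_2}$ of $M_i$ are the restrictions to $M_i$ of those of $W$. Together with Lemma~\ref{lem:uB}, this gives an equality of structures
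\[
\cC^{M_0}=\cC^W=\cC^{M_1}.
\]

Now let $B\in V$ be universally Baire. Take trees $T,S\in V$ with $B=p[T]$ which project to complements in $W$. In $W$ we have $p[T]\subseteq p[j_i(T)]$ and $p[S]\subseteq p[j_i(S)]$, and the two larger sets are disjoint. So $j_0(B)=p[T]^W=j_1(B^H)$. By the elementarity of $j_0$ and $j_1$,
\[
\cC^V\models\phi(A,B)\iff\cC^W\models\phi(A,p[T]^W)\iff\cC^{V[H]}\models\phi(A,B^H).\qquad\qed
\]

\section{Some comments}\label{sec:com}

Compared with Viale's theorem, Theorems~\ref{thm:A} and~\ref{thm:B} cover more statements and more forcings, and they assume a forcing axiom which is implied by his. The large cardinal hypothesis is different. We use one extendible cardinal above the forcing, and this is not among his assumptions. The proof needs only two doubly supercompact cardinals above the forcing, or one if the forcing is in $\SSP$. The part of Theorem~\ref{thm:B} concerning $\Gamma^\infty$ also uses a proper class of Woodin cardinals. The hypotheses of our theorems can be forced from a supercompact cardinal below an extendible one, whereas in~\cite{VIA16} the axiom $\MM^{+++}$ is forced from a super almost huge cardinal.

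Corollary~\ref{cor:exact} shows that the class of $\Delta_2$-statements covered cannot be enlarged. We have not been able to settle whether the hypotheses can be weakened in the following two ways.
\begin{itemize}
\item Does $\MM^{++}$ alone, with no large cardinals, make the theory of $L([\Ord]^{\leq\aleph_1})$ generically absolute?
\item Given large cardinals, is a bounded axiom enough for the theory of $L([\Ord]^{\leq\aleph_1})$? A natural candidate is the bounded form of $\MM^{++}$ with $\aleph_1$-many universally Baire sets as predicates. Lemma~\ref{lem:abs} uses $\MM^{++}$ to find elementary submodels of arbitrarily large structures, and we do not see how to replace this step.
\end{itemize}

\end{document}
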